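\documentclass{amsart}
\usepackage{amssymb,anysize,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\dlog}{d\log}

\title{Splicing positroid varieties along Harder--Narasimhan subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We cut the open positroid variety $\Pi^{\circ}_{k,n}$ along a Harder--Narasimhan subspace of its configuration of columns. This gives a cluster quasi-isomorphism between a freezing of $\Pi^{\circ}_{k,n}$ and a freezing of a product of two open positroid varieties of smaller rank. The simplest case is the splicing theorem of Gorsky and Scroggin. Every Schubert problem with Littlewood--Richardson coefficient one gives another.
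\end{abstract}

\maketitle

\section{Introduction}

This paper is about ways of cutting the top-dimensional positroid variety into two smaller positroid varieties. We write a point of $\Gr(k,n)$, $1<k<n$, as a matrix $V=(v_1,\ldots,v_n)$, read the indices modulo $n$, and put $V_{[i,j]}=\langle v_i,\ldots,v_j\rangle$. Fixing the dimensions of all these spans defines an {\bf open positroid variety} $\Pi_f^{\circ}$ \cite{KLS}. The largest one, $\Pi^{\circ}_{k,n}$, is given by $V_{[i,i+k-1]}=\C^k$ for all $i$.

Gorsky and Scroggin \cite{GS} found open subsets $U_a\subset\Pi^{\circ}_{k,n}$, obtained by freezing cluster variables, together with cluster quasi-isomorphisms
\begin{equation}\label{eq: GS}
U_a\simeq \Pi^{\circ}_{k,n-a+1}\times\Pi^{\circ}_{k,a+k-1}.
\end{equation}
With Kim and Simental they extended this to skew shaped positroids \cite{GKSS1} and to double Bott--Samelson varieties \cite{GKSS2}. The paper \cite{GKSS2} also defines splicing maps for all braid varieties and conjectures that they are quasi-cluster. Mizuno \cite{Mizuno} proved a further case of that conjecture.

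All of these maps cut a sequence of flags into two shorter sequences. We cut the vector space instead, along a subspace which may be a complicated rational function of $V$. For $V\in\Pi^{\circ}_{k,n}$, define covectors $\xi_i$ by
$$
\xi_i(v_i)=1,\qquad \xi_i(v_{i+1})=\cdots=\xi_i(v_{i+k-1})=0.
$$
A subspace $C\subset\C^k$ of dimension $k_1$ and codimension $k_2$ then gives two matrices
\begin{equation}\label{eq: V1 V2}
V_1=(\xi_1|_C,\ldots,\xi_n|_C)\in\Gr(k_1,n),\qquad V_2=(v_1,\ldots,v_n)\bmod C\in\Gr(k_2,n).
\end{equation}
We call $C$ {\bf isolated} if no nonzero linear map $C\to\C^k/C$ sends every $C\cap V_{[i,j]}$ into the image of $V_{[i,j]}$.

To choose $C$, fix real weights $\alpha_{ij}\ge 0$ for $k\le j\le n$ and $j-k+2\le i\le j$. Define the degree of a subspace $E\subset\C^k$ by
$$
\deg E=\sum_{i,j}\alpha_{ij}\dim\bigl(E\cap V_{[i,j]}\bigr).
$$
A {\bf Harder--Narasimhan (HN) subspace} is a proper nonzero subspace which, for some real $\mu$, is the only maximizer of $\deg E-\mu\dim E$. One exists whenever some $E$ has $\deg E/\dim E>\deg\C^k/k$. Our main result is the following.

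\begin{theorem}\label{thm: main}
Fix weights $\alpha_{ij}\ge0$, and let $C$ be an HN subspace of a generic $V\in\Pi^{\circ}_{k,n}$.

a) There are open positroid varieties $\Pi_f^{\circ}\subset\Gr(k_1,n)$ and $\Pi_g^{\circ}\subset\Gr(k_2,n)$ such that $\Phi:V\mapsto(V_1,V_2)$ is an isomorphism of open subsets
$$
\Pi^{\circ}_{k,n}\supset U\simeq O\subset\Pi_f^{\circ}\times\Pi_g^{\circ}.
$$
Here $U$ consists of all $V$ that have an isolated subspace with $V_2\in\Pi_g^{\circ}$.

b) Both $U$ and $O$ are obtained by freezing some of the cluster variables in a seed.

c) The map $\Phi:U\to O$ is a cluster quasi-isomorphism.
\end{theorem}

Up to torus factors, all three positroid varieties in the theorem are braid varieties, and we use the cluster structures of \cite{CGGLSS}. On top-dimensional positroid varieties this is the structure of Scott \cite{Scott}. Our conventions on freezing and quasi-isomorphisms are in Section \ref{sec: cluster background}.

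\begin{remark}
Suppose that only $\alpha_{k_2+1,k}$ is nonzero. Then $C=V_{[k_2+1,k]}$, the matrix $V_1$ has $k_2$ zero columns, and $V_2$ has $k_1$ zero columns. In this case $O$ is the whole product $\Pi^{\circ}_{k_1,n-k_2}\times\Pi^{\circ}_{k_2,n-k_1}$, by the proof of Lemma \ref{lem: base}. Now pass to orthogonal complements. The map $V\mapsto V_2$ becomes the deletion of $k_1$ consecutive columns, and $U$ becomes a cyclic shift of $U_a\subset\Pi^{\circ}_{n-k,n}$ with $a=k_1+1$. So a single nonzero weight already gives \eqref{eq: GS} for all values of its parameters.
\end{remark}

With several weights the frozen variables need not be Pl\"ucker coordinates, and one may have to freeze on both sides; see Example \ref{ex: 3 n}. Schubert calculus supplies a large family of examples.

\begin{corollary}\label{cor: LR}
Take $p\ge3$ disjoint blocks of $k$ consecutive columns in $[1,n]$. Attach to each block the flag spanned by its columns, starting from the last one. Consider a Schubert problem in $\Gr(k_1,k)$ for these flags whose Littlewood--Richardson coefficient is $1$. Then all the conclusions of Theorem \ref{thm: main} hold for its solution $C$.
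\end{corollary}

For part (a) we can determine the exact range of validity.

\begin{theorem}\label{thm: etale}
Let $\Pi_g^{\circ}\subset\Gr(k_2,n)$ be any open positroid variety. Suppose that a generic $V$ has exactly $N$ subspaces $C$ with $V_2\in\Pi_g^{\circ}$, where $0<N<\infty$. Let $Z_g$ be the variety of pairs $(V,C)$ such that $V\in\Pi^{\circ}_{k,n}$, $V_2\in\Pi_g^{\circ}$ and $C$ is isolated. Then \eqref{eq: V1 V2} is an open embedding of $Z_g$ into $\Pi_f^{\circ}\times\Pi_g^{\circ}$ for some $f$, and $Z_g\to\Pi^{\circ}_{k,n}$ is \'etale of generic degree $N$. In particular, the conclusion of Theorem \ref{thm: main}(a) holds if and only if $N=1$.
\end{theorem}

We expect (b) and (c) to hold whenever $N=1$, but we prove them only for the subspaces in Theorem \ref{thm: main}. The proof does not write down a seed. We check the simplest weights directly and then move the weights continuously. Across a wall, two HN subspaces are nested, and we compare their splittings by induction on $k$.

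Several ingredients have appeared before. The passage from $(V,V_2)$ to $V_1$ is one half of the stack-twist map of Galashin and Lam \cite{GL}, who identify $f$ as the parity dual of $g$. Our description of the pairs $(V,C)$ is a parabolic form of the decompositions of Deodhar \cite{Deodhar} and Mellit \cite{Mellit}. The tangent space condition that defines $O$ is the one used by Belkale \cite{Belkale2} for Schubert problems. Products of braid varieties on fewer strands occur in \cite{CGSS}, but as closed subvarieties. Finally, $N$ is the intersection number studied in \cite{EPSTW}, where positroids with $N=1$ are used to define maps between Grassmannians of equal rank.

Section \ref{sec: background} collects the background. Section \ref{sec: construction} constructs the splitting and proves Theorem \ref{thm: etale}. Section \ref{sec: HN} treats HN subspaces, and Section \ref{sec: cluster} proves Theorem \ref{thm: main} in a more general form for braid varieties. Corollary \ref{cor: LR} is proved in Section \ref{sec: Schubert}.

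\section{Background}\label{sec: background}

\subsection{Braid varieties and cluster algebras}\label{sec: cluster background}

Frozen variables are always inverted. We write the exchange relation of a mutable variable $x$ as $xx'=P\cdot(1+\widehat y_x)$, where $P$ is a monomial and $\widehat y_x$ is the exchange ratio. An isomorphism is a {\bf cluster quasi-isomorphism} if, for some pair of seeds, it matches the mutable variables up to units and matches their exchange ratios. This is the notion of \cite{Fraser}, with nonzero constants allowed among the coefficients. It persists under simultaneous mutation.

An open set $U$ is obtained by {\bf freezing} variables $y_1,\ldots,y_s$ of a seed if $U=\{y_1\cdots y_s\neq0\}$ and $\C[U]$ is the upper cluster algebra of the seed with these variables frozen.

A 2-form is {\bf logarithmic} if it is a linear combination of forms $\dlog u\wedge\dlog u'$ with $u,u'$ units. The cluster form $\omega=\sum\varepsilon_{ij}\dlog x_i\wedge\dlog x_j$ is independent of the seed, up to a logarithmic form. For functions with values in $\GL_k$ we put, following \cite{Mellit},
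$$
(A|B)=\mathrm{tr}\bigl(A^{-1}dA\wedge dB\,B^{-1}\bigr),\qquad (A_1|\cdots|A_r)=\sum_j(A_1\cdots A_{j-1}|A_j).
$$
These forms satisfy
\begin{equation}\label{eq: cocycle}
(\cdots|A|B|\cdots)=(\cdots|AB|\cdots)+(A|B).
\end{equation}

Two complete flags in $\C^k$ are related by the letter $\sigma_d$, $1\le d<k$, if they differ exactly in dimension $d$. Let $\gamma$ be a word of length $\ell(\gamma)$ whose Demazure product $\delta(\gamma)$ is $w_0$. The braid variety $X(\gamma)$ consists of the chains of flags of type $\gamma$ from the standard to the antistandard flag. It is smooth, affine and irreducible, of dimension $\ell(\gamma)-\binom k2$. Its flags are the partial products of matrices $B_d(z)$, where $B_d(z)$ has the block $\left(\begin{smallmatrix}z&-1\\1&0\end{smallmatrix}\right)$ in rows and columns $d,d+1$. We use the following facts.

\begin{enumerate}
\item[(F1)] \cite{CGGLSS} The ring $\C[X(\gamma)]$ is a factorial cluster algebra, equal to its upper cluster algebra. Every Demazure weave gives a cluster torus. The right inductive weave gives the {\bf inductive torus}, on which every flag of the chain has its generic position relative to the first flag.
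\item[(F2)] \cite[Section 9]{CGGLSS} The form $(B_{i_1}(z_1)|\cdots|B_{i_\ell}(z_\ell))$ on $X(\gamma)$ equals $\kappa\omega$ for a constant $\kappa\neq0$. This constant is the same for all $\gamma$ and $k$, as one sees by placing two braids side by side.
\item[(F3)] \cite{GLS} The units are the scalar multiples of Laurent monomials in the frozen variables. The mutable variables are irreducible and pairwise non-associate, so they cut out distinct prime divisors.
\item[(F4)] \cite{CaoLi} The seeds containing a given set of cluster variables are connected by mutations that fix this set. Two variables $x,y$ lie in a common cluster if $y$ is absent from the denominator of $x$ in some seed containing $y$. Variables which pairwise lie in a common cluster all lie in one cluster.
\end{enumerate}

From now on, a cluster variety means a product of braid varieties and a torus.

\begin{lemma}\label{lem: recognition}
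Let $U$ be an affine open subset of each of two cluster varieties $X$ and $\widetilde X$, whose cluster forms differ by a logarithmic form on $U$. Suppose that $T\subset U$ is a cluster torus of both. Then $U$ is obtained by freezing from both, and the identity map of $U$ is a cluster quasi-isomorphism. Moreover, $X$ and $\widetilde X$ have the same cluster tori inside $U$.
\end{lemma}

\begin{proof}
Since $U$ is affine, $X\setminus U$ is a union of prime divisors. They lie outside $T$, so they are cut out by mutable variables $y_1,\ldots,y_s$ of $T$. By (F3), the torus $T$ and its mutations at the other mutable variables cover $U$ up to codimension two. Hence $\C[U]$ is the upper cluster algebra of the frozen seed. The same holds for $\widetilde X$.

In both seeds, the remaining mutable variables correspond to the components of $U\setminus T$. So they agree up to units of $U$. Let $x$ be one of them, and let $\partial=x\,\partial/\partial x$. This vector field kills the units of $U$ and the other mutable variables, so it is the same for both seeds. Contracting it with the two cluster forms shows that the two exchange ratios at $x$ are proportional. Both equal $-1$ on $\{x=0\}$, so they are equal. The last claim follows from (F4), because a cluster torus lies in $U$ exactly when its seed contains $y_1,\ldots,y_s$.
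\end{proof}

\subsection{Galleries}

The {\bf lines} of a flag $F$ are the quotients $F_d/F_{d-1}$, and a {\bf framing} is a nonzero vector in each line. We add an idle letter $\sigma_0$, which relates equal flags and does not count towards the length. A {\bf gallery} for a word $\beta=\sigma_{i_1}\cdots\sigma_{i_r}$ is a closed chain of framed flags $F^0,F^1,\ldots,F^r=F^0$ in which $F^{j-1}$ and $F^j$ are related by $\sigma_{i_j}$. The framings are arbitrary. Let $M(\beta)$ be the space of galleries modulo $\GL_k$. Exchanging adjacent commuting letters changes neither $M(\beta)$ nor the set of subspaces in a gallery.

\begin{definition}
A word is {\bf admissible} if it is written as $\beta=\Delta\gamma\epsilon$, where $\delta(\epsilon)=w_0$ and, up to idle letters,
$$
\Delta=\sigma_1(\sigma_2\sigma_1)\cdots(\sigma_{k-1}\cdots\sigma_1).
$$
We write $F^{j_0}$ for the flag between $\Delta$ and $\gamma$.
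\end{definition}

For such a word, $F^{j_0}$ and $F^0$ are transversal and determine the flags along $\Delta$. Normalizing these two flags and the framing of $F^0$ gives $M(\beta)\simeq X(\gamma\epsilon)\times(\C^*)^{k(r-1)}$. Thus $M(\beta)$ is a cluster variety, and
\begin{equation}\label{eq: dim}
\dim M(\beta)=kr+\ell(\beta)-k^2.
\end{equation}
Rescaling the framings preserves the inductive torus, so it rescales the variables $x$ of that seed. It fixes each $\widehat y_x$, since $\widehat y_x=-1$ on $\{x=0\}$. By mutation, all cluster tori and all exchange ratios depend only on the flags.

We now define a 2-form for an arbitrary word. Locally, lift the framings to bases of $\C^k$, and let $A_j$ be the matrix whose columns express the $j$-th basis in terms of the previous one. If $i_j=d\ne0$, then $A_j$ is upper triangular except for a diagonal block $\left(\begin{smallmatrix}p_j&q_j\\t_j&s_j\end{smallmatrix}\right)$ in rows and columns $d,d+1$. The entry $t_j$, the determinant of this block, and the other diagonal entries of $A_j$ are units on $M(\beta)$. Put
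$$
\Omega_\beta=(A_1|\cdots|A_r)+\sum_{i_j\neq0}\eta(A_j),\qquad
\eta(A_j)=\frac{t_j^2}{q_jt_j-p_js_j}\,d\Bigl(\frac{p_j}{t_j}\Bigr)\wedge d\Bigl(\frac{s_j}{t_j}\Bigr).
$$

\begin{lemma}\label{lem: Omega}
The form $\Omega_\beta$ does not depend on the lifts. If $\beta$ is admissible, then $\Omega_\beta-\kappa\omega$ is logarithmic.
\end{lemma}

\begin{proof}
Write $A_j=u\,m_j\,u'$ with $u,u'$ upper unitriangular and $m_j$ monomial. Then $\eta(A_j)=(u|m_j|u')$, and the right side is zero at an idle step. Let $b$ be upper triangular with diagonal part $D$. By \eqref{eq: cocycle},
$$
\eta(A_jb)=\eta(A_j)+(A_j|b)-(m_j|D),\qquad \eta(bA_j)=\eta(A_j)+(b|A_j)-(D|m_j).
$$
Also $(A|A^{-1})=0$ for every $A$. Since $A_1\cdots A_r=1$, the form $(A_1|\cdots|A_r)$ is therefore cyclically symmetric. Multiplying the $j$-th basis by $b$ now changes $\Omega_\beta$ by $-(m_j|D)-(D^{-1}|m_{j+1})$. This is zero when $D=1$, and logarithmic when the entries of $D$ are units.

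For admissible $\beta$ we may therefore compute with the matrices $B_d(z)$ along $\gamma\epsilon$. Their product is $w_0b$ with $b$ upper triangular. Along $\Delta$ we use constant permutation matrices, the first one multiplied on the left by $b^{-1}$. All the terms $\eta$ vanish, and $(w_0b|b^{-1})=0$. What remains is the form in (F2).
\end{proof}

\subsection{Open positroids as galleries}\label{sec: positroids}

The following description is standard; see \cite{CLSBW}. Let $V$ be any $k\times n$ matrix of rank $k$, and let $G^i$ be the flag formed by the spans $V_{[i,j]}$, $j\ge i$. Let $d_i$ be the least $d$ with $v_i\in G^{i+1}_d$. Then
\begin{equation}\label{eq: pass}
G^i_d=\langle v_i\rangle+G^{i+1}_{d-1}\quad(1\le d\le d_i),\qquad G^i_d=G^{i+1}_d\quad(d\ge d_i).
\end{equation}
So the flags $G^i$ lie on a unique closed chain for the {\bf positroid word} $\beta=\prod_{i=1}^n(\sigma_1\cdots\sigma_{d_i-1}\sigma_0)$.

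Conversely, take any gallery for this word. Let $v_i$ be the framing vector of $G^i_1$ if $d_i>0$, and let $v_i=0$ otherwise. Then \eqref{eq: pass} holds. By induction on $j-i$, the span $V_{[i,j]}$ is a member of $G^i$ whose dimension depends only on the word. Hence $M(\beta)$ is the product of the open positroid variety of $V$ and a torus of framings. This positroid variety has dimension $\sum d_i-k^2$ \cite{KLS}, so \eqref{eq: dim} holds again. Inserting more idle letters only enlarges the torus.

Suppose that commutations turn $\beta$ into an admissible word. Since cluster tori and exchange ratios do not depend on the framings, the cluster structure descends to the positroid variety. This is the structure used in Theorem \ref{thm: main}. For the relation between weave and plabic seeds, which we do not need, see \cite{CLSBW}.

The word of $\Pi^{\circ}_{k,n}$ is $\beta_{k,n}=(\sigma_1\cdots\sigma_{k-1}\sigma_0)^n$. It has one nonidle letter for each $1\le i\le n$ and $i<j<i+k$, which replaces $V_{[i,j-1]}$ by $V_{[i+1,j]}$. Sorting these letters by $j$ uses only commutations. It gives an admissible word, in which $\Delta$, $\gamma$ and $\epsilon$ consist of the letters with $j\le k$, $k<j\le n$ and $j>n$ respectively. The subspaces along $\gamma$, ends included, are exactly those that carry the weights $\alpha_{ij}$. The inductive torus is given by the minors on the columns $[d,k]\cup[i,j]$, so it is the torus of a cyclically shifted rectangles seed.

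\section{Construction}\label{sec: construction}

Take a gallery for $\beta$ and a subspace $C\subset\C^k$, and put $Q=\C^k/C$. The {\bf type} of $C$ is the sequence of sets
$$
J_j=\{d:\ C\cap F^j_d\neq C\cap F^j_{d-1}\}.
$$
The framed flag $F^j$ induces framed flags in $C$ and in $Q$. Their lines are the lines of $F^j$ with $d\in J_j$ and with $d\notin J_j$, which we call $C$-lines and $Q$-lines. A step with letter $\sigma_d$, $d\ne0$, is of one of three kinds.
\begin{enumerate}
\item The lines $d$ and $d+1$ are both $C$-lines or both $Q$-lines. Then one induced flag changes by one letter, and the other does not change.
\item There is one line of each kind, and they change places. We call this a {\bf crossing}.
\item There is one line of each kind, and they keep their places. We call this a {\bf bounce}. The $C$-line is then in position $d+1$, since otherwise $F_d$ could not change.
\end{enumerate}
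At crossings and bounces neither induced flag changes. So a type determines two words $\beta'$ and $\beta''$ with $r$ letters each, and $C$ gives a point of $M(\beta')\times M(\beta'')$. Note that a segment of $\beta$ with strictly monotone indices induces segments with strictly monotone indices, up to idle letters.

The two induced galleries and the type determine filtrations of $C$ and $Q$ indexed by $d=0,\ldots,k$, for each $j$. Let
$$
\fn_j\subset\fn=\Hom(Q,C),\qquad \fm_j\subset\Hom(C,Q)
$$
be the maps that preserve these filtrations. Then $\fm_j$ is the annihilator of $\fn_j$ under the trace pairing. It is also the tangent space at $C$ to its Schubert cell for $F^j$. We call $C$ isolated if $\bigcap_j\fm_j=0$, as in the introduction. We have $\fn_{j-1}=\fn_j$ except at a crossing, where one is a hyperplane in the other.

Let $b$ and $c$ be the numbers of bounces and crossings. Consider the complex
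$$
K:\qquad \fn\longrightarrow\bigoplus_{j=1}^r\fn/\fn_j\longrightarrow\bigoplus_{j=1}^r\fn/(\fn_{j-1}+\fn_j)
$$
in degrees $0,1,2$, whose second map is $(\phi_j)\mapsto(\phi_j-\phi_{j-1})$. It depends only on the point of $M(\beta')\times M(\beta'')$, and
\begin{equation}\label{eq: cohomology}
H^0(K)=\bigcap_j\fn_j,\qquad H^2(K)^*=\bigcap_j\fm_j,\qquad \chi(K)=k_1k_2-c/2.
\end{equation}

\begin{proposition}\label{prop: splitting}
Fix a type such that each of $\beta,\beta',\beta''$ is admissible or is a positroid word, possibly reversed and dualized. Let $Z$ be the variety of galleries with an isolated subspace of this type, modulo $\GL_k$. Suppose that $Z\to M(\beta)$ is dominant. Then $\chi(K)=0$, the map $Z\to M(\beta)$ is \'etale, and
$$
Z\simeq O\times(\C^*)^b,
$$
where $O\subset M(\beta')\times M(\beta'')$ is the open set on which $K$ is exact. The coordinates on $(\C^*)^b$ are the entries $t_j$ at the bounces.
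\end{proposition}

\begin{proof}
Fix galleries in $C$ and $Q$. We describe all galleries in $C\oplus Q$ that induce them and in which $C$ has the given type. Let $\overline F^j$ be the framed flag obtained by shuffling the two given framed flags according to $J_j$. The framed flags with the same $J_j$ and the same induced framed flags are the $(1+\phi_j)\overline F^j$, where $\phi_j\in\fn/\fn_j$.

Consider a step with letter $\sigma_d$. The flags $\overline F^{j-1}$ and $\overline F^j$ agree outside dimension $d$. Their translates do so exactly when $\phi_j-\phi_{j-1}$ preserves this common partial flag. If the step is not a bounce, this says that $\phi_j-\phi_{j-1}\in\fn_{j-1}+\fn_j$, and the translates are then automatically related by $\sigma_d$. At a bounce, the stabilizer of the partial flag in $\fn$ is $\fn_j\oplus\C E_j$, where $E_j$ sends the $Q$-line $d$ to the $C$-line $d+1$. For a suitable scaling of $E_j$ the condition becomes
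$$
\phi_j-\phi_{j-1}\equiv t_jE_j\pmod{\fn_j},\qquad t_j\neq0.
$$
Two solutions give the same point of $Z$ exactly when they differ by an element of $\fn$. So for fixed $t\in(\C^*)^b$, the set of lifts is empty or is an affine space over $H^1(K)$. It is nonempty if $H^2(K)=0$.

If a lift exists then $H^0(K)=0$, because an element $\phi\in H^0(K)$ gives an automorphism $1+\phi$ of the lift. Thus $Z$ is an affine bundle over $O\times(\C^*)^b$, where $O$ is the open set on which $H^0(K)=H^2(K)=0$. Its rank is $h=c/2-k_1k_2\ge0$. Since $\ell(\beta)=\ell(\beta')+\ell(\beta'')+b+c$, formula \eqref{eq: dim} gives
$$
\dim Z=\dim M(\beta')+\dim M(\beta'')+b+h=\dim M(\beta)-h.
$$
Dominance forces $h=0$, which proves the product formula. Finally, $Z\to M(\beta)$ is unramified because $\bigcap\fm_j=0$. Both varieties are smooth of the same dimension, so the map is \'etale.
\end{proof}

\begin{lemma}\label{lem: forms}
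Choose the bases so that the vectors lifting $C$-lines lie in $C$. At each bounce, $s_j$ is a unit on $M(\beta')$, $p_j$ is a unit on $M(\beta'')$, and $p_js_j$ is a unit on $M(\beta)$. On $Z$ we have
$$
\Omega_\beta=\Omega_{\beta'}+\Omega_{\beta''}-\sum_{\text{bounces }j}\dlog\frac{p_j}{t_j}\wedge\dlog\frac{s_j}{t_j}.
$$
\end{lemma}

\begin{proof}
Reorder each basis so that the vectors in $C$ come first. This does not change $(A_1|\cdots|A_r)$. The matrices become block triangular, and their diagonal blocks are the matrices $A_j',A_j''$ of the induced galleries. Hence $(A_1|\cdots|A_r)=(A'_1|\cdots|A'_r)+(A''_1|\cdots|A''_r)$.

At a step of the first kind, $\eta(A_j)$ equals $\eta(A_j')$ or $\eta(A_j'')$. At a crossing, $p_j=0$ or $s_j=0$, so $\eta(A_j)=0$. At a bounce $q_j=0$, which gives the stated term. In that case $s_j$ and $p_j$ are the ratios of the framings of the $C$-line and of the $Q$-line, and $p_js_j$ is the determinant of the block.
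\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: etale}]
Take $\beta=\beta_{k,n}$. Since $\dim(V_2)_{[i,j]}=\dim V_{[i,j]}-\dim(C\cap V_{[i,j]})$, fixing $g$ is the same as fixing the type of $C$. The induced gallery in $Q$ is the gallery of $V_2$, so $\beta''$ is a positroid word. The annihilators of the flags, read backwards, form the gallery of $(\xi_n,\ldots,\xi_1)$. The same argument, applied to $C^*=(\C^k)^*/C^{\perp}$, shows that $V_1$ lies in a fixed $\Pi_f^{\circ}$ and that $M(\beta')$ is $\Pi_f^{\circ}$ times a torus.

The variety $\Pi_g^{\circ}$ is the scheme-theoretic intersection of $n$ cyclically shifted Schubert cells \cite{KLS}. By Kleiman's transversality theorem, all $N$ subspaces of a generic $V$ are therefore isolated. So Proposition \ref{prop: splitting} applies and gives the \'etale statement. The set $O$ does not depend on the framings, and it remains to remove the tori of framings.

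Frame every line of the gallery of $V$ by the class of a column. The column $v_i$ then follows a strand. It starts in the top line, descends to the bottom line, rises to the top, and ends at an idle step. A gallery is framed in this way exactly when its framings agree under the canonical isomorphisms along every strand. At a bounce this condition reads
\begin{equation}\label{eq: bounce}
t_j=1,\qquad p_js_j=-1.
\end{equation}

We must show that a given $(V_1,V_2)$ admits exactly one such choice of framings. At a bounce, a descending strand changes from a $C$-line to a $Q$-line, and a rising strand changes from a $Q$-line to a $C$-line. So each strand has at most three segments.
\begin{itemize}
\item A $Q$-segment is present exactly when $v_i\notin C$. It passes through the bottom line, so its framing is fixed by the $i$-th column of $V_2$.
\item A final $C$-segment is present exactly when $\xi_i|_C\neq0$. Its framing is fixed by the $i$-th column of $V_1$, because $\xi_i(v_i)=1$.
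\item Any other segment is an initial $C$-segment ending at a bounce. Each bounce ends exactly one of these, and the other three segments at that bounce are of the first two kinds. So its framing is fixed by \eqref{eq: bounce}.
\end{itemize}
Each condition has been used exactly once. Hence \eqref{eq: V1 V2} identifies $Z_g$ with the open subset of $\Pi_f^{\circ}\times\Pi_g^{\circ}$ on which $K$ is exact.
\end{proof}

\begin{example}\label{ex: 3 n}
Let $k=3$, $n\ge7$, and let $\alpha_{23}=\alpha_{56}=1$ be the only nonzero weights. The HN subspace is the line $C=\langle v_2,v_3\rangle\cap\langle v_5,v_6\rangle$. The set $U$ is given by
$$
\det(v_2\times v_3,\ v_5\times v_6,\ v_i\times v_{i+1})\neq0,\qquad i\neq2,5.
$$
For $7\le i\le n$ these are cluster variables of degree two in the Pl\"ucker coordinates. Here $\Pi_f^{\circ}\simeq(\C^*)^{n-3}$, and $\Pi_g^{\circ}\subset\Gr(2,n)$ is the positroid variety in which columns $2,3$ are parallel and columns $5,6$ are parallel. The set $O$ is given by $\Delta_{25}(V_2)\neq0$. Both $U$ and $O$ have $n-6$ mutable variables.
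\end{example}

\section{Harder--Narasimhan subspaces}\label{sec: HN}

Let $\beta=\Delta\gamma\epsilon$ be admissible. Choose weights $\alpha_{j,d}\ge0$ for the subspaces $F^j_d$, $0<d<k$, of the flags along $\gamma$, ends included. Put $\deg E=\sum\alpha_{j,d}\dim(E\cap F^j_d)$, and define HN subspaces as before. The next lemma is standard.

\begin{lemma}\label{lem: HN}
a) The HN subspaces form a chain. One exists if and only if some $E$ has $\deg E/\dim E>\deg\C^k/k$.

b) An HN subspace remains one for all nearby weights.

c) If $C\subsetneq D$ are HN subspaces, then $C$ and $D/C$ are HN subspaces of the induced galleries in $D$ and $\C^k/C$, for the induced weights.

d) Every HN subspace is isolated.
\end{lemma}

\begin{proof}
We have $\deg(E\cap E')+\deg(E+E')\ge\deg E+\deg E'$. It follows that each vertex of the upper convex hull of the points $(\dim E,\deg E)$ comes from exactly one subspace, and that these subspaces are nested. This gives (a). Part (b) holds because there are finitely many types. Part (c) holds because degree is additive for subspaces and quotients.

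For (d), let $0\neq\psi\in\bigcap\fm_j$. Let $E=\ker\psi$, and let $E'\subset\C^k$ be the preimage of $\mathrm{im}\,\psi$. Then $\dim E+\dim E'=2\dim C$ and $\deg E+\deg E'\ge2\deg C$. So $C$ is not the only maximizer.
\end{proof}

The set of types that occur is constant on a dense open subset of $M(\beta)$. So an HN subspace $C$ of a generic gallery has a well defined type, and it is the only subspace of that type. From now on, HN subspaces are always those of a generic gallery.

Let $\Gamma$ be the smooth variety of all chains of flags of type $\gamma$. To complete such a chain to a gallery, one continues it along $\epsilon$, subject only to the open condition that $F^0$ be transversal to $F^{j_0}$. Since $\delta(\epsilon)=w_0$, this gives the following.
\begin{itemize}
\item[$(*)$] The projection from galleries to $\Gamma$ is smooth and surjective, with irreducible fibers. On each fiber, $F^0$ runs over a dense set of flags.
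\end{itemize}
The subspace $C$ is a rational function on $\Gamma$.

\begin{lemma}\label{lem: admissible}
Let $C$ be an HN subspace. Then $\beta'$ and $\beta''$ are admissible, and $H^0(K)=0$ everywhere. The map $Z\to M(\beta)$ is an isomorphism onto an affine open subset
\begin{equation}\label{eq: U}
U\simeq O\times(\C^*)^b\subset M(\beta')\times M(\beta'')\times(\C^*)^b.
\end{equation}
\end{lemma}

\begin{proof}
By $(*)$, the flag $F^0$ is generic relative to $C$ and to the flags along $\gamma$. In particular $C\cap F^0_{k_2}=0$, so $\fn_0=0$ and $H^0(K)=0$. Also, the flags induced by $F^0$ in $C$ and $Q$ are transversal to those induced at both ends of $\gamma$. So both words induced by $\epsilon$ have the longest element as Demazure product.

Choose a basis with $F^0_d=\langle e_1,\ldots,e_d\rangle$ and $F^{j_0}_d=\langle e_{k-d+1},\ldots,e_k\rangle$. After the factor $\sigma_{j-1}\cdots\sigma_1$ of $\Delta$, the flag is given by the ordered basis
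$$
(e_j,\ldots,e_1,e_{j+1},\ldots,e_k).
$$
The vectors $e_1,\ldots,e_{k_2}$ give a basis of $Q$. So $\beta''$ begins with the word $\Delta$ on $k_2$ strands, and it is admissible.

In $C$, choose a basis $c_1,\ldots,c_{k_1}$ adapted in the same way to the two transversal induced flags. Each $C\cap\langle e_i,\ldots,e_j\rangle$ is spanned by consecutive vectors of this basis. So the displayed flag induces $(c_h,\ldots,c_1,c_{h+1},\ldots,c_{k_1})$, where $h=\max(0,j-k_2)$. The factor $\sigma_{j-1}\cdots\sigma_1$ induces a strictly decreasing word, which must therefore be $\sigma_{h-1}\cdots\sigma_1$. Thus $\Delta$ induces the word $\Delta$ on $k_1$ strands, and $\beta'$ is admissible.

By Lemma \ref{lem: HN}(d) and Proposition \ref{prop: splitting}, the map $Z\to M(\beta)$ is \'etale and birational. So it is an open embedding. Since $H^0(K)=0$ and $\chi(K)=0$, the set $O$ is the nonvanishing locus of a determinant. Hence it is affine.
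\end{proof}

The induced weights sit on the middle parts of $\beta'$ and $\beta''$. By \eqref{eq: U}, a generic gallery induces generic galleries. So the whole setting passes to $C$ and $Q$, and we can use induction on $k$.

\begin{lemma}\label{lem: divisors}
For every prime divisor $Y\subset M(\beta)\setminus U$, there is a bounce $j$ with $\ord_Y(s_j)\neq0$.
\end{lemma}

\begin{proof}
Since $M(\beta)$ is smooth, $C$ extends to the generic point of $Y$. Choose a local generator of $\wedge^{k_1}C$ there. Let $\pi_j$ be its Pl\"ucker coordinate with index $J_j$ in the $j$-th basis. This function is regular, and it vanishes on $Y$ exactly when $C$ leaves its Schubert cell for $F^j$. The ratio $\pi_{j-1}/\pi_j$ is $\det A_j'$. It is a unit of $M(\beta)$ if step $j$ is not a bounce, and $s_j$ times such a unit otherwise. So it suffices to show that some $\pi_j$ vanishes on $Y$ and some does not.

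Suppose that none vanishes. Then $C$ is regular and of constant type on an open set $U^+$ that meets $Y$. Let $Z^+$ be the scheme of galleries with a subspace that lies in the prescribed Schubert cell for each flag along $\gamma\epsilon$. It is smooth and irreducible. Indeed, after fixing the subspace, $F^{j_0}$ moves in an orbit of its stabilizer, each later flag moves in a point, in $\C$ or in $\C^*$, and closing the gallery is an open condition. Over a generic gallery, such a subspace has the dimension and degree of $C$, so it equals $C$. Hence the section $C$ is an isomorphism from $U^+$ onto its preimage in $Z^+$. The fibers of $Z^+$ over $U^+$ thus have zero tangent space, so $C$ is isolated on $U^+$. This gives $U^+\subset U$, a contradiction.

Next, if $Y$ dominates $\Gamma$, then $\pi_{j_0}$ does not vanish on $Y$. Otherwise, by $(*)$, $Y$ is the full preimage of a prime divisor of $\Gamma$. Then $F^0$ is generic relative to $C$ at a generic point of $Y$, and $\pi_0$ does not vanish on $Y$.
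\end{proof}

\section{Cluster algebra interpretation}\label{sec: cluster}

\begin{definition}
An HN subspace is {\bf good} if there are cluster tori $T'\subset M(\beta')$ and $T''\subset M(\beta'')$ such that $T'\times T''\subset O$, and the preimage $T'\times T''\times(\C^*)^b\subset U$ is a cluster torus of $M(\beta)$.
\end{definition}

This property depends only on the type. By Lemmas \ref{lem: Omega} and \ref{lem: forms}, the two cluster forms on $U$ differ by a logarithmic form. So Lemma \ref{lem: recognition} applies to a good subspace. It shows that \eqref{eq: U} is a cluster quasi-isomorphism between freezings. It also shows that the cluster tori of $M(\beta)$ inside $U$ are exactly the preimages of the cluster tori inside $O$.

\begin{lemma}\label{lem: compatible}
Let $C$ be good, and let $y$ be one of the variables of $M(\beta)$ that are frozen to obtain $U$. Let $x$ be a cluster variable of $M(\beta)$ whose zero set in $U$ is invariant under $(\C^*)^b$. Then $x$ and $y$ lie in a common cluster.
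\end{lemma}

\begin{proof}
Take a seed whose torus lies in $U$. The group $(\C^*)^b$ acts on this torus by translations. By Lemma \ref{lem: divisors}, there is a bounce $j$ such that $s_j$ has nonzero order along $Y=\{y=0\}$. Let $\partial=t_j\,\partial/\partial t_j$. By Lemma \ref{lem: forms},
$$
\iota_\partial\Omega_\beta=\dlog(s_j/p_j),
$$
and this form has residue $2\,\ord_Y(s_j)\neq0$ along $Y$. By Lemma \ref{lem: Omega}, the same residue is a constant multiple of $\partial\log\widehat y_y$. So $\widehat y_y$ is not invariant under $(\C^*)^b$.

On the other hand, $x$ has an invariant divisor in $U$, so it is a weight vector. Write $x=\sum_iP_iy^i$, where the $P_i$ are Laurent polynomials in the other variables of the seed. Each nonzero $P_i$ is a weight vector. Since $x$ is also Laurent in the seed mutated at $y$, the binomial $1+\widehat y_y$ divides $P_i$ for $i<0$. But a nonzero multiple of $1+\widehat y_y$ contains at least two weights. Hence $P_i=0$ for $i<0$, and (F4) applies.
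\end{proof}

\begin{lemma}\label{lem: nested}
Let $C\subsetneq D$ be HN subspaces for the same weights. Suppose that $C\subset D$ and $D/C\subset\C^k/C$ are good for the induced words. Then $C\subset\C^k$ is good if and only if $D\subset\C^k$ is good.
\end{lemma}

\begin{proof}
Put $E_1=C$, $E_2=D/C$ and $E_3=\C^k/D$. Let $M_1,M_2,M_3,M_{12},M_{23}$ be the spaces of galleries for the words induced in $E_1,E_2,E_3,D,\C^k/C$. Let $U_{12}\subset M_{12}$ and $U_{23}\subset M_{23}$ be the open sets of the two smaller splittings. For $i<l$, let $K_{il}$ be the complex built like $K$ from the filtered maps $E_l\to E_i$. It depends only on a point of $M_i\times M_l$. The complexes of the two smaller splittings are $K_{12}$ and $K_{23}$.

Let $K_C$ and $K_D$ be the complexes of $C\subset\C^k$ and $D\subset\C^k$. Taking filtered maps is exact for induced filtrations, and $\fn_{j-1}+\fn_j$ is always one of its two summands. So there are exact sequences
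$$
0\to K_{13}\to K_C\to K_{12}\to0\ \text{ on }M_1\times U_{23},\qquad
0\to K_{13}\to K_D\to K_{23}\to0\ \text{ on }U_{12}\times M_3.
$$
If $K_C$ is exact, then $H^2(K_{12})=0$. Since $H^0(K_{12})=0$ and $\chi(K_{12})=0$, the complex $K_{12}$ is then exact. The same holds for the second sequence. Therefore, on these two open sets,
\begin{equation}\label{eq: exact}
K_C\text{ exact}\iff K_{12},K_{13}\text{ exact},\qquad K_D\text{ exact}\iff K_{13},K_{23}\text{ exact}.
\end{equation}

Suppose that $C$ is good. The locus where $K_C$ is exact is then a freezing of $M_1\times M_{23}$, so it is a product $O_1\times O_{23}$ of freezings. By \eqref{eq: exact}, the set $O_{23}\cap U_{23}$ is pulled back from $M_2\times M_3$. So each variable that is frozen to obtain $O_{23}$ has a zero set in $U_{23}$ which is invariant under the torus of bounces. By Lemma \ref{lem: compatible} and (F4), there is a cluster torus $T_{23}\subset O_{23}\cap U_{23}$. It is the preimage of a cluster torus $T_2\times T_3$. Choose also a cluster torus $T_1\subset O_1$. The preimage $T$ of $T_1\times T_{23}$ is a cluster torus of $M(\beta)$.

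All three complexes $K_{il}$ are exact on $T_1\times T_2\times T_3$. So $T$ is the set of all galleries that admit subspaces $C\subset D$ of the given types whose three induced galleries lie in $T_1\times T_2\times T_3$. We now assemble this set in the other order. Since $K_{12}$ is exact on $T_1\times T_2$, the preimage $T_{12}\subset U_{12}$ of $T_1\times T_2$ is a cluster torus. By \eqref{eq: exact}, $K_D$ is exact on $T_{12}\times T_3$. The preimage of $T_{12}\times T_3$ in $M(\beta)$ has the same description as $T$, so it equals $T$. Hence $D$ is good.

The converse is proved in the same way, with the roles of $M_{12}$ and $M_{23}$ exchanged.
\end{proof}

If $\alpha_{j,d}$ is the only nonzero weight, then the only HN subspace is $F^j_d$.

\begin{lemma}\label{lem: base}
The subspaces $F^{j_0}_d$ are good. If $k=2$, then every $F^j_1$ along $\gamma$ is good.
\end{lemma}

\begin{proof}
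For $C=F^j_d$ we have $\fm_j=0$, so $O$ is the whole product $M(\beta')\times M(\beta'')$.

Let $j=j_0$. In the notation of the proof of Lemma \ref{lem: admissible}, we have $C=\langle e_{k_2+1},\ldots,e_k\rangle$. So in both $C$ and $Q$, the flag induced by $F^{j_0}$ is the flag at the end of the induced word $\Delta$. Since $C$ is a member of $F^{j_0}$, the position of a flag $F$ relative to $F^{j_0}$ is equivalent to three data: the position of $C$ relative to $F$, and the relative positions of the induced flags in $C$ and in $Q$. Hence the inductive torus of $M(\beta)$ is the preimage of the product of the two inductive tori.

Let $k=2$. Then $M(\beta')$ and $M(\beta'')$ are tori, and a gallery is a polygon whose vertices are lines in $\C^2$. Demazure weaves correspond to triangulations of this polygon. The cluster torus of a triangulation is the set on which the two ends of each diagonal are distinct. The set $U$ is the torus of the triangulation whose diagonals all end at $F^j_1$.
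\end{proof}

\begin{theorem}\label{thm: braid}
For every admissible word and all weights, every HN subspace is good. Thus \eqref{eq: U} is a cluster quasi-isomorphism between a freezing of $M(\beta)$ and a freezing of $M(\beta')\times M(\beta'')\times(\C^*)^b$.
\end{theorem}

\begin{proof}
We use induction on $k$. There is nothing to prove for $k=1$. Let $\mathcal A$ be the set of weights for which an HN subspace exists. For $\alpha\in\mathcal A$, the HN subspaces are either all good or all not good, by Lemma \ref{lem: HN}(a,c), Lemma \ref{lem: nested} and induction. Call $\alpha$ good in the first case. By Lemma \ref{lem: HN}(b), goodness is locally constant on $\mathcal A$.

Let $C$ be an HN subspace for $\alpha$. The inequality $\deg C/k_1>\deg\C^k/k$ is linear in the weights and holds at $\alpha$. So it holds at some coordinate vector $e_{j,d}$, and hence on the whole segment from $\alpha$ to $e_{j,d}$. This segment lies in $\mathcal A$. It therefore suffices to show that every $F^j_d$ along $\gamma$ is good.

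For $k=2$ this is Lemma \ref{lem: base}. Let $k\ge3$. All proper nonzero members of $F^j$ are HN subspaces for the weight $\sum_de_{j,d}$. So if one of them is good, they all are. Consecutive flags share such a member, and the members of $F^{j_0}$ are good by Lemma \ref{lem: base}. The claim follows by moving along $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
An HN subspace of a generic $V$ is the only subspace of its type. So (a) is the case $N=1$ of Theorem \ref{thm: etale}.

Put $\beta_{k,n}$ in admissible form as in Section \ref{sec: positroids}. This changes the induced words only by commutations, and they become admissible by Lemma \ref{lem: admissible}. So $\Pi_f^{\circ}$ and $\Pi_g^{\circ}$ carry cluster structures. On flags, $\Phi$ is the map of Theorem \ref{thm: braid}. Cluster tori, the divisors of cluster variables, and exchange ratios depend only on the flags. So (b) and (c) follow from that theorem.
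\end{proof}

\section{Relation to Schubert calculus}\label{sec: Schubert}

Consider $p\ge3$ generic flags in $\C^k$, with nonnegative weights on their members. A Schubert problem with Littlewood--Richardson coefficient $1$ has a unique solution $E$. It gives a linear inequality on the weights,
\begin{equation}\label{eq: Horn}
\deg E/\dim E\le\deg\C^k/k.
\end{equation}
Belkale \cite{Belkale1} showed that these inequalities, together with nonnegativity of the weights, define the cone of the Hermitian eigenvalue problem. Knutson, Tao and Woodward \cite{KTW} and Ressayre \cite{Ressayre} showed that none of them follows from the others.

\begin{proof}[Proof of Corollary \ref{cor: LR}]
The $p$ flags of a generic $V$ are generic, and all their members are among the weighted spans $V_{[i,j]}$. By irredundancy, we can choose weights on these flags that violate the inequality \eqref{eq: Horn} of the given problem and no other. By Lemma \ref{lem: HN}(a), there is an HN subspace $E$.

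The subspace $E$ is the only point in its intersection of Schubert cells. By Kleiman's theorem, its Schubert problem has coefficient $1$. Since $E$ violates \eqref{eq: Horn}, this is the given problem, and $E=C$. Now Theorem \ref{thm: main} applies.
\end{proof}

\end{document}
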